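# A short proof of Melnikov's theorem with linear stability for multiple normal frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Shi, Shi and Yuan proved that elliptic lower-dimensional tori with arbitrary positive normal frequencies persist and are linearly stable, outside a parameter set of measure $O(\epsilon^{1/2})$. We prove their theorem with two elementary lemmas and one linearly convergent iteration. The proof also gives a normal form with constant coefficients and the optimal measure bound $O(\epsilon)$.

## 1. The theorem

We use coordinates $(x,y,z,\bar z)\in(\mathbb C^d/2\pi\mathbb Z^d)\times\mathbb C^d\times\mathbb C^n\times\mathbb C^n$. A point is *real* if $x,y$ are real and $\bar z$ is the conjugate of $z$. A function is real if it takes real values at real points, and a map is real if it sends real points to real points.

Write $\langle a,b\rangle=\sum a_jb_j$. Integer vectors carry the $\ell^1$ norm, other vectors the Euclidean norm, and matrices the operator norm. Along the Hamiltonian flow of $g$ we have $\dot f=\{f,g\}$, where
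$$\{f,g\}=\langle f_x,g_y\rangle-\langle f_y,g_x\rangle+i\langle f_z,g_{\bar z}\rangle-i\langle f_{\bar z},g_z\rangle .$$
Put
$$\mathcal D(s,r)=\{|\operatorname{Im}x|_\infty<s,\ |y|<r^2,\ |z|<r,\ |\bar z|<r\}.$$

Let $\Pi_0\subset\mathbb R^d$ be a bounded open box and $\mathcal O$ its complex $\rho_0$-neighbourhood. Consider
$$H=\langle\omega_0(\xi),y\rangle+\langle\Omega z,\bar z\rangle+P(x,y,z,\bar z;\xi),\qquad \Omega=\operatorname{diag}(\Omega_1,\dots,\Omega_n).$$
The $\Omega_j$ are positive constants and may coincide. We assume the following.

**(H1)** The map $\omega_0$ is holomorphic on $\mathcal O$ and real on $\Pi_0$. Its Jacobian matrix and the inverse of that matrix have norm at most $M$ on $\mathcal O$.

**(H2)** The function $P$ is holomorphic on $\mathcal D(s_0,r_0)$, and real for $\xi\in\Pi_0$. Its Hamiltonian vector field is holomorphic on $\mathcal D(s_0,r_0)\times\mathcal O$, and there
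$$|P_y|+r_0^{-2}|P_x|+r_0^{-1}|P_z|+r_0^{-1}|P_{\bar z}|\le\epsilon .$$

Throughout, $c$ and $C$ are positive constants depending only on $d,n,s_0,r_0,\rho_0,\Pi_0,M$. The value of $C$ may change from line to line, and $c$ is chosen last.

**Theorem.** *Let $0<\gamma\le\min(1,\Omega_1,\dots,\Omega_n)$ and $\epsilon\le c\gamma$. There is a Borel set $\Pi_\infty\subset\Pi_0$ with*
$$\operatorname{mes}(\Pi_0\setminus\Pi_\infty)\le C\gamma$$
*such that, for each $\xi\in\Pi_\infty$, there is a real holomorphic symplectic embedding $\Phi:\mathcal D(s_0/2,r_0/2)\to\mathcal D(s_0,r_0)$ with*
$$H\circ\Phi=h_*+\langle\omega_*,y\rangle+\langle A_*z,\bar z\rangle+O(|y|^2+|y||z|+|z|^3).\tag{1}$$
*Here $h_*\in\mathbb R$, $\omega_*\in\mathbb R^d$ and the Hermitian matrix $A_*$ depend only on $\xi$, and*
$$|\omega_*-\omega_0|+|A_*-\Omega|\le C\epsilon,\qquad|\Phi-\mathrm{id}|\le C\epsilon/\gamma .$$

At non-real points, $|z|$ in (1) stands for $|z|+|\bar z|$.

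**This contains Theorem 1.1 of [5].** Assumptions A–D and the first smallness condition of [5] give (H1) and (H2). Their second smallness condition, on the $\xi$-derivative of the vector field, is not needed. Taking $\gamma=\epsilon^{1/2}$ gives their measure bound, and taking $\gamma=\epsilon/c$ improves it to $O(\epsilon)$.

In [5] the normal matrix is $\Omega+B(x;\xi)$ with $B$ real. To obtain this, compose $\Phi$ with
$$(z,\bar z)\mapsto(Uz,\bar U\bar z),\qquad U\text{ unitary}.\tag{2}$$
This map is real and symplectic, preserves every $\mathcal D(s,r)$, and replaces $A_*$ by $U^{-1}A_*U$. So $B$ can be made real, diagonal and independent of $x$.

The energy constant $h_*$ is dropped in [5], and $\Omega$ and $M$ are treated there as fixed. Section 4 deduces linear stability and shows that the dependence of the threshold on $\min\Omega_j$ cannot be avoided.

## 2. Earlier work and what is new

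The persistence of elliptic tori was announced by Melnikov [9]. It was proved for distinct normal frequencies by Eliasson [3], Kuksin [6] and Pöschel [10]. There are two established ways to handle multiple frequencies.

**Variable coefficients.** Bourgain [2] proved persistence using only the first Melnikov condition. He, Shi, Shi and Yuan [5] added linear stability. Their proof rests on multiscale Green's function estimates, a matrix-valued Cartan theorem and semialgebraic geometry.

**Constant coefficients.** One can instead keep the averaged quadratic terms in the normal form. As Remark 1.1 of [5] notes, this idea goes back to [1] and to You [16]. It was developed further by Xu and You [15], Li and Yi [7] and Liu [8].

The second route is the simplest earlier one that I know. Those papers allow more general normal forms or weaker nondegeneracy. Their matrix divisors are typically controlled through determinants, which costs high powers of $\gamma$. For example, [8] requires a perturbation of order $\gamma^{4n^2(d+1)}$ in our notation. Eliasson and Kuksin [4] use Hermitian normal forms and the variation of their eigenvalues, within a much longer argument for the Schrödinger equation.

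The present proof takes the constant-coefficient route and borrows the following ideas:

- the Hermitian normal form, from [4];
- Lipschitz parameter norms and the weighting of $y$ and $z$, from Pöschel [11];
- parameter norms taken coefficient by coefficient, as for example in [14];
- linear convergence in weighted $\ell^1$ norms, from Rüssmann [13] and Pöschel [12].

**The contribution is a complete proof that dispenses with most of the usual apparatus of this route.** The whole iteration is carried out on coefficients, and no change of variables is estimated until it is over.

| Task | Usual constant-coefficient proof | This proof |
|---|---|---|
| Homological equation | Several types of equation, with Fourier cutoffs | One matrix per Fourier mode, no cutoff |
| Parameters | Parallel derivative estimates, extension off Cantor sets | Part of the norm, with nothing extended |
| New error | Flows on nested domains, superlinear convergence | One inequality for monomials, a fixed contraction factor |
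| Conjugacy | Convergence of compositions on shrinking domains | One time-dependent flow on a fixed domain |

Beyond basic analysis and linear algebra, we use only Cauchy's estimates, Picard's theorem for differential equations, and Weyl's inequality. The last states that the ordered eigenvalues of Hermitian matrices satisfy $|\lambda_j(A)-\lambda_j(A')|\le|A-A'|$.

As in [5], no non-resonance hypothesis is placed on $\Omega$. Unlike [5], the proof does discard parameters where $\langle k,\omega\rangle+\lambda_j-\lambda_{j'}$ is small for some $k\ne0$. This cost is included in the bound $C\gamma$. The method of [5] is motivated by partial differential equations, about which we claim nothing.

## 3. Proof of the theorem

### 3.1. The norm

For $\alpha=(k,m,a,b)\in\mathbb Z^d\times\mathbb N_0^d\times\mathbb N_0^n\times\mathbb N_0^n$, define a monomial, its *degree* and its *length* by
$$u^\alpha=e^{i\langle k,x\rangle}y^mz^a\bar z^b,\qquad\deg\alpha=2|m|+|a|+|b|,\qquad\ell(\alpha)=|k|+\deg\alpha .$$
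For a scalar, vector or matrix function $\varphi$ on a set $\Pi\subset\mathbb R^d$, put
$$|\varphi|_\Pi=\sup\nolimits_\Pi|\varphi|+\gamma\operatorname{Lip}_\Pi\varphi .$$
This norm is submultiplicative. For a series $f=\sum f_\alpha(\xi)u^\alpha$ with coefficients defined on $\Pi$, put
$$\|f\|_{s,r}=\sum_\alpha|f_\alpha|_\Pi\,e^{s\ell(\alpha)}\,r^{\deg\alpha-2}.$$
The norm does not increase if we decrease $s$, delete terms or shrink $\Pi$, so we omit $\Pi$ from the notation.

Call $f$ *low* if all its monomials have degree at most $2$, and *high* if all have degree at least $3$. The high terms are exactly those allowed in the remainder of (1). The following facts are immediate.

**(N1)** If $\|f\|_{s,r}<\infty$, then for each $\xi$ the function $f$ is holomorphic on $\mathcal D(s,r)$ and bounded there by $r^2\|f\|_{s,r}$.

**(N2)** For $0<q<1$ we have $\|f\|_{s,qr}\le q^{-2}\|f\|_{s,r}$. If $f$ is high, then $\|f\|_{s,qr}\le q\|f\|_{s,r}$.

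**(N3)** If $f$ is low, then $\|f\|_{s,r}$ is non-increasing in $r$.

Define $f^*$ by $f^*_{k,m,a,b}=\overline{f_{-k,m,b,a}}$. This operation preserves the norm, $\{f,g\}^*=\{f^*,g^*\}$, and $f$ is real exactly when $f^*=f$.

Let $[f]$ be the part of $f$ spanned by the $x$-independent monomials $1$, $y_j$ and $z_j\bar z_{j'}$. If $f$ is real, then $[f]$ is a *normal form*, meaning a function
$$N=h(\xi)+\langle\omega(\xi),y\rangle+\langle A(\xi)z,\bar z\rangle$$
with $h,\omega$ real and $A$ Hermitian.

### 3.2. Lie series

Write $L_Fg=\{g,F\}$.

**Lemma 1.** *For $0<\sigma<s$, $r>0$ and $j\ge1$,*
$$\frac1{j!}\|L_F^jg\|_{s-\sigma,r}\le\big(4\sigma^{-2}\|F\|_{s,r}\big)^j\|g\|_{s,r}.$$

*Proof.* We have
$$\{u^\alpha,u^{\alpha'}\}=i\,u^\alpha u^{\alpha'}\Big(\sum_\mu\frac{k_\mu m'_\mu-m_\mu k'_\mu}{y_\mu}+\sum_\mu\frac{a_\mu b'_\mu-b_\mu a'_\mu}{z_\mu\bar z_\mu}\Big).$$
This is a combination of monomials of degree $\deg\alpha+\deg\alpha'-2$ and length at most $\ell(\alpha)+\ell(\alpha')$. The moduli of its coefficients sum to at most $\ell(\alpha)\ell(\alpha')$.

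Now bracket $u^{\alpha_0}$ successively with $u^{\alpha_1},\dots,u^{\alpha_j}$, and let $S=\sum_{\mu=0}^j\ell(\alpha_\mu)$. Each resulting monomial $u^\beta$ satisfies
$$\ell(\beta)\le S,\qquad\deg\beta-2=\sum_{\mu=0}^j(\deg\alpha_\mu-2).$$
The moduli of the coefficients sum to at most
$$S^j\,\ell(\alpha_1)\cdots\ell(\alpha_j)\le j!\,(2/\sigma)^{2j}e^{\sigma S}.$$
Here we used $t^j\le j!\,(2/\sigma)^je^{\sigma t/2}$ for $t=S$, and its case $j=1$ for each $\ell(\alpha_\mu)$.

So the $(s-\sigma,r)$-norm of this iterated bracket is at most
$$j!\,(4/\sigma^2)^j\prod_{\mu=0}^j\|u^{\alpha_\mu}\|_{s,r}.$$
Multiply by $|g_{\alpha_0}|_\Pi|F_{\alpha_1}|_\Pi\cdots|F_{\alpha_j}|_\Pi$ and sum over all indices. ∎

### 3.3. The homological equation

Eigenvectors of $A(\xi)$ can vary irregularly near a multiple eigenvalue. We therefore diagonalize only to get pointwise bounds. Regularity in $\xi$ comes from Weyl's inequality and the resolvent identity.

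**Lemma 2.** *Let $\Pi\subset\mathbb R^d$ be a Borel set of diameter at most $C$, and let $N$ be a normal form on $\Pi$ with*
$$|\omega-\mathrm{id}|_\Pi+|A-\Omega|_\Pi\le\gamma/4.\tag{3}$$
*Let $0<\sigma<s\le s_0$, and let $R$ be real and low with $\|R\|_{s,r}<\infty$. Then there are a Borel set $\Pi'\subset\Pi$ and a real low series $F$ on $\Pi'$ such that*
$$\{F,N\}=R-[R],\qquad\|F\|_{s-\sigma,r}\le\frac{C\|R\|_{s,r}}{\gamma\sigma^{2d+5}},\qquad\operatorname{mes}(\Pi\setminus\Pi')\le C\gamma\sigma .$$

*Proof.* Let $\lambda(\xi)\in\mathbb R^n$ list the eigenvalues of $A(\xi)$ in increasing order. For $k\in\mathbb Z^d$ and $l\in\mathbb Z^n$, put
$$\varphi_{k,l}=\langle k,\omega\rangle+\langle l,\lambda\rangle,\qquad\eta_k=\gamma\sigma(1+|k|)^{-d-1}.$$
Define
$$\Pi'=\{\xi\in\Pi:\ |\varphi_{k,l}(\xi)|\ge\eta_k\text{ for all }k\ne0,\ |l|\le2\}.$$

*The measure.* Let $k\ne0$, with Euclidean length $|k|_2\ge1$. By Weyl's inequality and (3), the function $\varphi_{k,l}(\xi)-\langle k,\xi\rangle$ has Lipschitz constant at most
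$$|k|_2\operatorname{Lip}(\omega-\mathrm{id})+2\operatorname{Lip}A\le|k|_2/2 .$$
Hence $|\varphi_{k,l}(\xi)-\varphi_{k,l}(\xi')|\ge|\xi-\xi'|/2$ whenever $\xi,\xi'\in\Pi$ lie on a line parallel to $k$.

The set $\{|\varphi_{k,l}|<\eta_k\}$ is relatively open in $\Pi$ and meets each such line in a set of diameter at most $4\eta_k$. By Fubini's theorem its measure is at most $C\eta_k$. Summing over $k$ and $l$ gives $C\gamma\sigma$.

*The equation.* Let $V$ be the finite-dimensional space of low polynomials in $(y,z,\bar z)$. For $v\in V$,
$$\{e^{i\langle k,x\rangle}v,N\}=ie^{i\langle k,x\rangle}T_kv,\qquad T_kv=\langle k,\omega\rangle v+\langle Az,v_z\rangle-\langle A^{\mathsf T}\bar z,v_{\bar z}\rangle .$$
The operator $T_k$ preserves degree. For $k=0$ we restrict it to the invariant subspace
$$V'=\{v\in V:[v]=0\}=\operatorname{span}\{z_j,\ \bar z_j,\ z_jz_{j'},\ \bar z_j\bar z_{j'}\}.$$

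Fix $\xi\in\Pi'$ and diagonalize $A(\xi)$ by a substitution (2). These substitutions preserve $V$ and $V'$. They act with uniformly bounded norms, because the unitary group is compact.

After the substitution, $T_k$ multiplies $y^mz^a\bar z^b$ by $\varphi_{k,a-b}$. For $k\ne0$ this number has modulus at least $\eta_k$. For $k=0$, on $V'$, it is $\pm\lambda_j$ or $\pm(\lambda_j+\lambda_{j'})$, and (3) gives $\lambda_j\ge3\gamma/4$. Thus, in the original coordinates,
$$|T_k(\xi)^{-1}|\le C/\eta_k\qquad\text{for all }k\in\mathbb Z^d,\ \xi\in\Pi'.$$

Next, $\operatorname{Lip}T_k\le C(1+|k|)$ and
$$T_k(\xi)^{-1}-T_k(\xi')^{-1}=T_k(\xi)^{-1}\big(T_k(\xi')-T_k(\xi)\big)T_k(\xi')^{-1}.$$
It follows that
$$|T_k^{-1}|_{\Pi'}\le\frac{C(1+|k|)^{2d+3}}{\gamma\sigma^2}\le\frac{Ce^{\sigma|k|}}{\gamma\sigma^{2d+5}}.\tag{4}$$

Write $R-[R]=\sum_ke^{i\langle k,x\rangle}v_k$, with $v_k(\xi)\in V$ and $v_0(\xi)\in V'$. Then
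$$F=-i\sum_ke^{i\langle k,x\rangle}T_k^{-1}v_k$$
solves the equation. Its bound follows from (4), and is uniform in $r$ because $T_k^{-1}$ preserves degree. Finally, replace $F$ by $(F+F^*)/2$, which is real and satisfies the same equation and bound. ∎

### 3.4. The iteration

For $\nu\ge1$ put
$$\sigma_\nu=2^{-\nu-4}s_0,\qquad s_\nu=\tfrac34s_0+4\sigma_\nu,\qquad r_\nu=q^{\nu-1}r_1,$$
where $q=2^{-2d-9}$ and $r_1=e^{-s_0}r_0/\sqrt{d+n}$. Then $s_1=\frac78s_0$ and $s_{\nu+1}=s_\nu-2\sigma_\nu$.

**The starting point.** Subtract from $P$ its value at the origin, which affects only $h_*$. By integrating its gradient, we see that $P$ is now holomorphic and bounded by $C\epsilon$ on $\mathcal D(s_0,r_0)\times\mathcal O$.

Apply Cauchy's estimates on the strip $|\operatorname{Im}x|_\infty<s_0$ and the polydisc $|y_j|^{1/2},|z_j|,|\bar z_j|\le r_0/\sqrt{d+n}$, and then in $\xi$. On the convex set $\Pi_0$ they give
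$$|P_\alpha|+|\partial_\xi P_\alpha|\le C\epsilon\,e^{-s_0\ell(\alpha)}r_1^{-\deg\alpha}.$$
Since $s_1<s_0$ and $\gamma\le1$, we get $\|P\|_{s_1,r_1}\le C\epsilon$.

Cauchy's estimates also bound the second derivatives of $\omega_0$ on $\Pi_0$. So, up to a null set, we can cut $\Pi_0$ into at most $C$ open boxes on each of which the Jacobian varies by at most $1/(2M)$. On such a box,
$$|\xi-\xi'|/(2M)\le|\omega_0(\xi)-\omega_0(\xi')|\le M|\xi-\xi'|.$$
It suffices to treat one box and to use $\omega_0$ as the parameter on it. This changes measures and Lipschitz constants by bounded factors.

Call the new parameter $\xi$ again. We then have an open set $\Pi_1$ of diameter at most $C$, and on it
$$H=H_1=N_1+P_1,\qquad N_1=\langle\xi,y\rangle+\langle\Omega z,\bar z\rangle,\qquad\|P_1\|_{s_1,r_1}\le\epsilon_1:=C\epsilon .$$

**The induction.** Put $\epsilon_\nu=(2q)^{\nu-1}\epsilon_1$. We construct decreasing Borel sets $\Pi_\nu$ and real series $H_\nu=N_\nu+P_\nu$ on them, with $N_\nu$ a normal form, such that
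$$\|P_\nu\|_{s_\nu,r_\nu}\le\epsilon_\nu,\qquad|\omega_\nu-\mathrm{id}|_{\Pi_\nu}+|A_\nu-\Omega|_{\Pi_\nu}\le\sum_{1\le\mu<\nu}\epsilon_\mu .\tag{5}$$

This holds for $\nu=1$. Suppose it holds for $\nu$. The sum in (5) is at most $2\epsilon_1$, so (3) holds if $c$ is small.

Let $R_\nu$ be the low part of $P_\nu$. Apply Lemma 2 to $N_\nu$ and $R_\nu$, with $(s,\sigma,r)=(s_\nu,\sigma_\nu,r_\nu)$. It gives a set $\Pi_{\nu+1}$ and a series $F_\nu$ with
$$\theta_\nu:=4\sigma_\nu^{-2}\|F_\nu\|_{s_\nu-\sigma_\nu,r_\nu}\le\frac{C\epsilon_\nu}{\gamma\sigma_\nu^{2d+7}}\le C2^{-\nu}\frac\epsilon\gamma .\tag{6}$$
The last step uses $2q\cdot2^{2d+7}=\frac12$. The constant is independent of $\nu$, so one choice of $c$ ensures $\theta_\nu\le q^3/2$ at every step.

Define
$$H_{\nu+1}=\sum_{j\ge0}\frac1{j!}L_{F_\nu}^jH_\nu,\qquad N_{\nu+1}=N_\nu+[R_\nu].$$
Both are real. Since $L_{F_\nu}N_\nu=[R_\nu]-R_\nu$, the new perturbation is
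$$P_{\nu+1}=(P_\nu-R_\nu)+\sum_{j\ge1}\frac1{j!}L_{F_\nu}^j\Big(P_\nu-\frac{R_\nu-[R_\nu]}{j+1}\Big).$$

The first term is high. The series in the large parentheses is obtained by multiplying each coefficient of $P_\nu$ by $1$ or by $j/(j+1)$, so its $(s_\nu,r_\nu)$-norm is at most $\epsilon_\nu$. By (N2) and Lemma 1,
$$\|P_{\nu+1}\|_{s_{\nu+1},r_{\nu+1}}\le q\epsilon_\nu+q^{-2}\epsilon_\nu\sum_{j\ge1}\theta_\nu^j\le2q\epsilon_\nu=\epsilon_{\nu+1}.$$

The monomials $y_j$ and $z_j\bar z_{j'}$ have norm at least $1$. Hence
$$|\omega_{\nu+1}-\omega_\nu|_{\Pi_{\nu+1}}+|A_{\nu+1}-A_\nu|_{\Pi_{\nu+1}}\le\epsilon_\nu .$$
This proves (5) for $\nu+1$.

The set $\Pi_\infty=\bigcap_{\nu\ge1}\Pi_\nu$ satisfies
$$\operatorname{mes}(\Pi_1\setminus\Pi_\infty)\le C\gamma\sum_\nu\sigma_\nu\le C\gamma .$$

### 3.5. The limit

The radii $r_\nu$ tend to zero. However, $F_\nu$ and $R_\nu$ are low, so by (N3) their bounds remain valid at the fixed radii $r_1$ and $r_0$.

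**The Hamiltonians converge.** Lemma 1 at radius $r_1$ gives
$$\frac1{j!}\|L_{F_\nu}^jH_\nu\|_{s_{\nu+1},r_1}\le\theta_\nu^j\|H_\nu\|_{s_\nu,r_1}.\tag{7}$$
In particular,
$$\|H_{\nu+1}-H_\nu\|_{s_{\nu+1},r_1}\le2\theta_\nu\|H_\nu\|_{s_\nu,r_1}.$$
Since $\sum\theta_\nu<\infty$, the norms $\|H_\nu\|_{s_\nu,r_1}$ are bounded. So $H_\nu$ converges on $\Pi_\infty$, in the norm $\|\cdot\|_{3s_0/4,r_1}$, to a series $H_\infty$.

The low part of $H_\nu$ is $N_\nu+R_\nu$, and $\|R_\nu\|_{s_\nu,r_1}\le\epsilon_\nu\to0$. Thus the low part of $H_\infty$ is the normal form $\lim N_\nu$, and $H_\infty$ has the form of the right side of (1). The bounds on $\omega_*$ and $A_*$ follow from (5).

**The conjugacy is a single flow.** Fix $\xi\in\Pi_\infty$ and define a time-dependent Hamiltonian by
$$G_t=2^\nu F_\nu\qquad\text{for }2^{-\nu}<t\le2^{1-\nu},\quad\nu\ge1.$$
By (6), (N3) and (N1), $G_t$ is holomorphic and bounded by $C\epsilon/\gamma$ on $\mathcal D(3s_0/4,r_0)$. By Cauchy's estimates, its vector field and the first derivatives of that field are bounded by $C\epsilon/\gamma$ on $\mathcal D(2s_0/3,2r_0/3)$.

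Picard's theorem, in integral form, applies to bounded fields that are measurable in time and uniformly Lipschitz in space. So, for small $c$, each $w\in\mathcal D(s_0/2,r_0/2)$ has a unique trajectory $w(t)$, $0\le t\le1$, with
$$w(0)=w,\qquad|w(t)-w|\le Ct\epsilon/\gamma .$$

Put $\Phi(w)=w(1)$. This map is injective by uniqueness of solutions. It is the uniform limit of the flow maps from time $2^{-\nu}$ to time $1$, which are finite compositions of real holomorphic Hamiltonian flows. Hence $\Phi$ is real, holomorphic and symplectic.

Now let $w\in\mathcal D(s_0/2,r_1/2)$. For small $c$ its trajectory stays in $\mathcal D(3s_0/4,r_1)$, where every $H_\nu$ is holomorphic. From $w(2^{-\nu})$ to $w(2^{1-\nu})$, the trajectory follows the flow $\phi_\nu^\tau$ of $F_\nu$ for $0\le\tau\le1$.

The function $\tau\mapsto H_\nu\big(\phi_\nu^\tau(w(2^{-\nu}))\big)$ is analytic on $[0,1]$. Its Taylor series at $0$ is
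$$\sum_{j\ge0}\frac{\tau^j}{j!}(L_{F_\nu}^jH_\nu)\big(w(2^{-\nu})\big).$$
By (7) this series converges for $|\tau|<2$, so it represents the function on all of $[0,1]$. At $\tau=1$ we obtain
$$H_\nu\big(w(2^{1-\nu})\big)=H_{\nu+1}\big(w(2^{-\nu})\big).$$

Chaining these identities gives $H(\Phi(w))=H_{\nu+1}(w(2^{-\nu}))$ for every $\nu$. Letting $\nu\to\infty$ yields $H\circ\Phi=H_\infty$ on $\mathcal D(s_0/2,r_1/2)$. This determines the Taylor expansion of $H\circ\Phi$ at $y=z=\bar z=0$ and proves (1). ∎

## 4. Linear stability and sharpness

**Corollary** (Corollary 1 of [5]). *For $\xi\in\Pi_\infty$, the torus $\Phi(\mathbb T^d\times\{0\})$ is invariant, carries the linear flow with frequency $\omega_*$, and has all Lyapunov exponents equal to zero.*

*Proof.* By (1), the torus $y=z=\bar z=0$ is invariant for $H\circ\Phi$, and $\dot x=\omega_*$ on it. A real tangent vector $(X,Y,Z,\bar Z)$ along one of its orbits satisfies
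$$\dot Y=0,\qquad\dot Z=iA_*Z+O(|Y|),\qquad\dot X=O(|Y|+|Z|).$$
Since $e^{itA_*}$ is unitary, the linearized flow and its inverse have norm $O(1+t^2)$. Moreover, $|Z|$ is constant when $Y=0$. ∎

**Sharpness.** Take $n=1$, $\omega_0(\xi)=\xi$, a fixed $k\in\mathbb Z^d$, and
$$P=\tfrac\delta2\big(e^{-i\langle k,x\rangle}z^2+e^{i\langle k,x\rangle}\bar z^2\big).$$
Then (H2) holds with $\epsilon$ a constant multiple of $\delta>0$. Along any real orbit, $\zeta=e^{-i\langle k,x(t)\rangle/2}z$ solves the linear equation
$$\dot\zeta=i(\kappa\zeta+\delta\bar\zeta),\qquad\kappa=\Omega_1-\tfrac12\langle k,\xi\rangle .$$
Its exponents are $\pm\sqrt{\delta^2-\kappa^2}$. Tangent vectors with $X=0$ obey the same equation in their $Z$-component. So if $|\kappa|<\delta$, every invariant torus has a positive Lyapunov exponent, and $\xi$ must be excluded.

If $k\neq0$ and the hyperplane $\langle k,\xi\rangle=2\Omega_1$ meets $\Pi_0$, these parameters have measure of order $\epsilon$. Thus the bound $O(\epsilon)$ cannot be improved in general. If $k=0$ and $\delta>\Omega_1$, every parameter must be excluded. Thus the smallness threshold must depend on $\min\Omega_j$.
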